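\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\bb}{\mathfrak b}
\newcommand{\rr}{\mathfrak r}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\Eb}{\mathbf E}
\newcommand{\ab}{\mathbf a}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Rough magnetic barriers]{Monotone and arbitrary superconducting transitions\\ under rough magnetic steps}
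\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The passage of an extreme type-II superconductor to its normal state is known to be monotone in a uniform field and, under a spectral condition, in a field with two values $1$ and $a$ separated by a smooth curve. We determine what remains of this when the curve is not smooth. The answer depends on the sign of $a$. If $a>0$, the transition is monotone for every Jordan arc, and more generally for large classes of measurable fields. If $a<0$, there is an arc of finite length, smooth except at one point, for which every closed set of field strengths is a limit of rescaled superconducting phases. This follows from a complete description of the possible shapes of a magnetic ground-state energy: the limits of the rescaled functions $\bb\mapsto\lambda(\bb)$ are exactly the continuous functions $f\ge0$ with $f(n\tau)\le n^2f(\tau)$ for all positive integers $n$.
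\end{abstract}

\maketitle

\section{Introduction}

A type-II superconductor in a strong enough magnetic field is in its normal state \cite{GP}. Whether it enters that state only once as the field is raised is a more delicate matter. For a large Ginzburg--Landau parameter $\kappa$, the answer is governed by the lowest eigenvalue $\lambda(\bb)$ of a magnetic Neumann Laplacian, as a function of the field strength $\bb$. Fournais and Helffer \cite{FH1,FH2} proved that this function is eventually increasing for a uniform field in a smooth planar domain. This property, called strong diamagnetism, has also been obtained for certain corner domains \cite{BF} and smooth variable fields \cite{Ra}. For the disc in a uniform field, L\'ena and Sundqvist \cite{LS} have proved monotonicity at all field strengths.

Monotonicity can also fail, as in the Little--Parks experiment \cite{LP}. There are rigorous examples with radial fields \cite{Er,FPS}, thin rings \cite{FPS,HK} and concentrated fluxes \cite{KP,KS}. They show the oscillations caused by the flux through a loop.

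Assaad \cite{As} raised the question of how a \emph{discontinuity} of the field affects the transition. She considered a field equal to $1$ and to $a$ on the two sides of a smooth curve, the magnetic barrier, which meets the boundary transversally. She proved that the transition is monotone for large $\kappa$, provided the model operators at the ends of the barrier have bound states. Her proof, like the other large-field results above, relies on a local model of the field at each point. Energy asymptotics are available for some less regular fields \cite{KW}, but we know of no monotonicity theorem for merely measurable ones.

This paper is concerned with two questions.
\begin{itemize}
\item \emph{Question 1.} Does a monotone transition require any regularity of the barrier?
\item \emph{Question 2.} When monotonicity fails, which phase diagrams can occur?
\end{itemize}
For $a>0$ we show that no regularity is needed. For $a<0$ we show that one singular point is enough to produce \emph{all} phase diagrams, in a single sample.

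\subsection{The functional and our assumptions}

Throughout, $\Om\subset\R^2$ is a bounded, simply connected domain with smooth boundary. The applied field has intensity $H>0$ and profile $B_0\in L^\infty(\Om)$. The Ginzburg--Landau (GL) functional is
\begin{multline}\label{eq:GL}
\mathcal E_{\kappa,H}(\psi,\Ab)=\int_\Om\Big(|(\nabla-i\kappa H\Ab)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Big)dx\\
+\kappa^2H^2\int_\Om|\curl\Ab-B_0|^2dx .
\end{multline}
Here $\psi\in H^1(\Om;\mathbb C)$, and $\Ab$ lies in the space $H^1_{\rm div}(\Om)$ of divergence-free $H^1$ vector fields tangent to $\partial\Om$. Let $\Fb\in H^1_{\rm div}(\Om)$ be the solution of $\curl\Fb=B_0$. It is bounded, by elliptic regularity. The only critical point with $\psi=0$ is the normal state $(0,\Fb)$.

\begin{definition}
Let $a\in[-1,1)\setminus\{0\}$. A \emph{step} is a field
\[
B_0=\mathbf 1_{\Om_1}+a\mathbf 1_{\Om\setminus\Om_1},\qquad \Om_1\subset\Om\ \text{measurable}.
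\]
A \emph{barrier} is a simple continuous arc $\Gamma\subset\overline\Om$ which meets $\partial\Om$ exactly at its two endpoints, together with a choice $\Om_1$ of one of the two components of $\Om\setminus\Gamma$. It thus defines a step. The barrier is \emph{regular} if it is smooth and meets $\partial\Om$ transversally.
\end{definition}

\subsection{Critical fields}

The linear ground-state energy is
\[
\lambda(\bb)=\inf\Big\{\int_\Om|(\nabla-i\bb\Fb)u|^2dx:\ u\in H^1(\Om),\ \|u\|_2=1\Big\}.
\]
As in \cite{FH3}, we compare three versions of the superconducting phase:
\begin{align*}
\cN^{\rm loc}(\kappa)&=\{H>0:\ \lambda(\kappa H)<\kappa^2\},\\
\cN(\kappa)&=\{H>0:\ \mathcal E_{\kappa,H}\text{ has a minimizer with }\psi\ne0\},\\
\cN^{\rm sc}(\kappa)&=\{H>0:\ \mathcal E_{\kappa,H}\text{ has a critical point with }\psi\ne0\}.
\end{align*}
Testing \eqref{eq:GL} with a small multiple of a linear ground state gives
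\begin{equation}\label{eq:incl}
\cN^{\rm loc}(\kappa)\subset\cN(\kappa)\subset\cN^{\rm sc}(\kappa).
\end{equation}
The upper and lower third critical fields are
\[
\overline H_{C_3}(\kappa)=\sup\cN(\kappa),\qquad \underline H_{C_3}(\kappa)=\inf\big((0,\infty)\setminus\cN(\kappa)\big).
\]

\subsection{Main results}

Let $\Theta_0\approx0.590$ be the de Gennes constant. A second constant, $S_0\approx0.585$, is defined in Section~\ref{sec:dG}.

\begin{theorem}\label{thm:pos}
There is an absolute constant $a_0\in(0,1)$ with the following property. Let $0<a<1$, and let $B_0$ be measurable with $a\le B_0\le1$. Assume one of the following:
\begin{enumerate}
\item[(i)] $B_0=a$ near one point of $\partial\Om$, and $B_0\ge a'$ near another, for some $a'>a$;
\item[(ii)] $B_0=a$ near one point of $\partial\Om$, and $\displaystyle\frac{2\pi}{|\partial\Om|^2}\int_\Om B_0\,dx<\frac{\Theta_0}{S_0}\,a$;
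\item[(iii)] $a\ge a_0$.
\end{enumerate}
Then $\lambda(\bb)$ is strictly increasing for large $\bb$. For all large $\kappa$, the equation $\lambda(\kappa H)=\kappa^2$ has a unique solution $H=H_{C_3}(\kappa)>0$, and
\[
\cN^{\rm loc}(\kappa)=\cN(\kappa)=\cN^{\rm sc}(\kappa)=\big(0,H_{C_3}(\kappa)\big).
\]
In cases {\rm(i)} and {\rm(ii)}, $H_{C_3}(\kappa)=\kappa/(a\Theta_0)+o(\kappa)$.
\end{theorem}

Case (i) covers the step of \emph{every} barrier when $a>0$. Case (ii) allows arbitrary inclusions of the stronger field, and it contains the uniform field. Its constant is sharp: for a concentric step in a disc, Fournais and Persson Sundqvist \cite[Theorem~1.8]{FPS} proved that strong diamagnetism fails under the opposite strict inequality. Thus their sufficient condition, obtained for radial fields, persists here without symmetry or regularity. In case (iii) nothing is assumed about the field except its range.

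For negative $a$ we look at the shapes which the graph of $\lambda$ takes at large scales.

\begin{definition}
A function $f$ on $(0,\infty)$ is a \emph{limit profile} of $B_0$ if there are sequences $\beta_k,\Lambda_k\to+\infty$ such that
\[
\Lambda_k^{-1}\lambda(\beta_k\tau)\longrightarrow f(\tau)\quad\text{locally uniformly in }\tau\in(0,\infty).
\]
Let $\cF$ be the set of continuous functions $f:(0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{eq:F}
f(n\tau)\le n^2f(\tau)\qquad\text{for all }\tau>0\text{ and }n=1,2,\dots
\end{equation}
The field $B_0$ is \emph{universal} if every $f\in\cF$ is a limit profile of $B_0$.
\end{definition}

The set $\cF$ contains every continuous function with values in $[1,4]$, and every continuous non-increasing function $f\ge0$. By contrast, in the setting of \cite[Theorem~1.5]{As} all limit profiles are linear.

\begin{theorem}\label{thm:univ}
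Every limit profile of every field $B_0\in L^\infty(\Om)$ belongs to $\cF$. Conversely, let $-1\le a<0$.
\begin{enumerate}
\item[(1)] Let $\Gamma_0$ be a regular barrier containing a line segment, and let $\mathsf p$ be an interior point of that segment. One can modify $\Gamma_0$ in an arbitrarily small neighbourhood of $\mathsf p$ to obtain a barrier $\Gamma$ whose step is universal. The arc $\Gamma$ has finite length, is smooth away from $\mathsf p$, and has a tangent at $\mathsf p$.
\item[(2)] The sets $\Om_1$ whose step is universal form a dense $G_\delta$ in the space of measurable subsets of $\Om$, with the distance $|\Om_1\triangle\Om_1'|$.
\end{enumerate}
\end{theorem}

So \eqref{eq:F} is the only constraint on the shape of a magnetic ground-state energy, and two field values suffice to exhaust the possibilities. The consequence for the full GL functional answers Question~2.

\begin{theorem}\label{thm:phase}
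Let $B_0$ be universal, and let $Z$ be any relatively closed subset of $(0,\infty)$. There are $\kappa_k\to+\infty$ and $H_k>0$ such that, for all compact sets $K\subset Z$ and $K'\subset(0,\infty)\setminus Z$,
\[
H_kK\subset\cN(\kappa_k)\quad\text{and}\quad H_kK'\cap\cN^{\rm sc}(\kappa_k)=\emptyset\qquad\text{for all large }k.
\]
In particular, the number of components of $\cN(\kappa)$ and the ratio $\overline H_{C_3}(\kappa)/\underline H_{C_3}(\kappa)$ are both unbounded as $\kappa\to+\infty$.
\end{theorem}

The modification in Theorem~\ref{thm:univ} leaves the ends of the barrier unchanged. Hence the conclusion of \cite[Theorem~1.5]{As}, for $a<0$, is lost if smoothness is dropped at one interior point, even when the spectral assumption of that theorem holds.

We do not determine the best value of $a_0$. Nor do we settle whether $\lambda$ is increasing at \emph{all} strengths for a uniform field in every simply connected domain, a question recorded in \cite{LS}.

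\subsection{Heuristic considerations and outline of the approach}

The discussion here is informal. The derivative of the energy is $\lambda'(\bb)=2\int B_0\phi$, where $\phi$ is the stream function of the current of a ground state. No derivative of $B_0$ occurs in this formula. In the setting of Theorem~\ref{thm:pos}, the energy is close to the half-plane energy of the weakest field. A sum-of-squares identity then determines $\phi$ approximately, up to one constant, which is the total current around the sample. This constant cannot be large, for otherwise changing the winding of the ground state by one unit would lower the energy. This argument replaces the asymptotic expansions and the tangential Agmon estimates of \cite{FH1,FH2,FPS,As}. The sum-of-squares identity is a linear relative of the cost-function method of Correggi and Rougerie \cite{CR}.

When $a<0$, fine stripes of the two fields can have zero mean. By a familiar homogenization effect, they produce an effective vector potential together with an electric potential proportional to $\bb^2$. Both can be prescribed. We use the first to build resonators, that is, regions in which the Aharonov--Bohm effect makes the energy large unless $\tau$ is close to a multiple of a chosen number $\sigma$. We use the second to set the energy at $\tau=\sigma$ equal to $f(\sigma)$. The ground-state energy is the minimum over many resonators. The unwanted resonance at $\tau=n\sigma$ has energy $n^2f(\sigma)$, and \eqref{eq:F} says precisely that it does no harm.

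\subsection{Notation}

The letters $C,c$ denote positive constants which may change from line to line, and $\|\cdot\|_p$ is the $L^p$ norm. We write $\mathcal O(\bb^{-\infty})$ for a quantity that is $\mathcal O(\bb^{-N})$ for every $N$. On a simply connected Lipschitz domain, two bounded vector potentials with the same distributional curl differ by the gradient of a Lipschitz function. We use the resulting gauge invariance freely, as well as the diamagnetic inequality and the IMS localization formula; see \cite{FH3}.

\subsection{Organization of the paper}

Section~\ref{sec:models} collects facts on two model operators. Section~\ref{sec:new} constructs steps on a square with a prescribed ground-state energy. These are inserted into $\Om$ in Section~\ref{sec:lin}, which proves Theorem~\ref{thm:univ}. Section~\ref{sec:mono} proves the monotonicity of $\lambda$ for positive fields. Section~\ref{sec:GL} passes to the GL functional and proves Theorems~\ref{thm:pos} and~\ref{thm:phase}.

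\section{Some model operators}\label{sec:models}

\subsection{The de Gennes operator}\label{sec:dG}

We recall some facts from \cite[Chapters~3 and~4]{FH3}. The lowest Neumann eigenvalue of $-\frac{d^2}{dt^2}+(t-\xi)^2$ on $(0,\infty)$ has a minimum over $\xi\in\R$. This minimum is $\Theta_0\in(\frac12,\frac35)$, and it is attained at $\xi_0=\sqrt{\Theta_0}$. The corresponding positive normalized eigenfunction $\varphi_0$ decays rapidly with all its derivatives. The number $\Theta_0$ is also the bottom of the spectrum of the Neumann Laplacian with unit magnetic field in a half-plane. Set
\[
S_0=\xi_0\varphi_0(0)^2,\qquad v=t-\xi_0,\qquad w=\frac{\varphi_0'}{\varphi_0},\qquad y=-w'=w^2-v^2+\Theta_0,
\]
and write $\langle h\rangle=\int_0^\infty h\varphi_0^2\,dt$. Then
\begin{equation}\label{eq:y}
w(0)=y(0)=0,\qquad y'=-2v-2wy,\qquad (y\varphi_0^2)'=-2v\varphi_0^2 .
\end{equation}

\begin{lemma}\label{lem:dG}
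For $t>0$ we have $0<y\le1-c(1+t)^{-2}$ and $-t\le w<0$. Moreover,
\[
\langle y\rangle=\Theta_0,\qquad \langle y^2\rangle=-2\langle vw\rangle=1-S_0 .
\]
\end{lemma}

\begin{proof}
The function $y\varphi_0^2=\varphi_0'^2+(\Theta_0-v^2)\varphi_0^2$ vanishes at $0$ and at infinity. By \eqref{eq:y} it first increases and then decreases, so $y>0$. The function $g=\varphi_0'+v\varphi_0$ satisfies $g'-vg=(1-\Theta_0)\varphi_0$, and $((1-y)\varphi_0^2)'=2\varphi_0g$. Hence
\[
g(t)=-(1-\Theta_0)e^{v(t)^2/2}\int_t^\infty e^{-v^2/2}\varphi_0<0,\qquad (1-y)\varphi_0^2=2\int_t^\infty\varphi_0|g| .
\]
Thus $y<1$, and $-t\le w<0$ follows. In particular $\varphi_0$ and $e^{-v^2/2}$ vary by bounded factors on $[t,t+(1+t)^{-1}]$. Restricting both integrals to this interval gives $|g|\ge c\varphi_0/(1+t)$, and then $1-y\ge c(1+t)^{-2}$.

Integration by parts gives $\langle y\rangle=-\langle w'\rangle=2\langle w^2\rangle$ and $\langle y\rangle=-\int v(y\varphi_0^2)'=2\langle v^2\rangle$. Since $\langle w^2+v^2\rangle=\Theta_0$, we get $\langle y\rangle=\Theta_0$. Similarly,
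\[
\langle y^2\rangle=\int_0^\infty w(y\varphi_0^2)'=-2\langle vw\rangle=-\int_0^\infty v(\varphi_0^2)'=1-S_0.\qedhere
\]
\end{proof}

\subsection{A cell with two opposite fluxes}

Let $\mathcal C=(-2,2)^2$. For $0<h<\frac14$, put
\[
R_h=(0,1)\times(0,h),\qquad \Eb_h=\big(0,\,2\pi h^{-1}\mathbf 1_{R_h}\big).
\]

\begin{lemma}\label{lem:cell}
\begin{enumerate}
\item[(1)] There is an absolute constant $c_0>0$ such that, for all $h$, all $\theta\in\R$ and all $u\in H^1(\mathcal C)$,
\[
\int_{\mathcal C}|(\nabla-i\theta\Eb_h)u|^2\ge c_0\dist(\theta,\Z)^2\int_{\mathcal C}|u|^2 .
\]
\item[(2)] There are Lipschitz functions $g_h$ on $\mathcal C$, equal to $1$ near $\partial\mathcal C$, such that $|g_h|\to1$ in $H^1(\mathcal C)$ as $h\to0$, and
\[
|(\nabla-i\Eb_h)(\chi g_h)|=|\nabla(\chi|g_h|)|\quad\text{for every real Lipschitz function }\chi .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathcal A=\{\frac12<|x|<\frac34\}$. The circulation of $\theta\Eb_h$ along each circle $|x|=r$ in $\mathcal A$ is $2\pi\theta$. The magnetic Laplacian on that circle therefore has lowest eigenvalue $r^{-2}\dist(\theta,\Z)^2$, as in the Hardy inequality of Laptev and Weidl \cite{LW}. So the left-hand side is at least $\dist(\theta,\Z)^2\int_{\mathcal A}|u|^2$. It is also at least $\int_{\mathcal C}|\nabla|u||^2$. We conclude by the Poincar\'e inequality $\int_{\mathcal C}|u|^2\le C\int_{\mathcal A}|u|^2+C\int_{\mathcal C}|\nabla|u||^2$.

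(2) Let $d$ be the distance to the set $\{(0,0),(1,0)\}$. Let $\eta_h$ equal $0$ for $d\le2h$, equal $1$ for $d\ge\frac12$, and be affine in $\log d$ in between. Then $\eta_h\to1$ in $H^1$. Put $g_h=\eta_he^{2\pi ix_2/h}$ in $R_h$, and $g_h=\eta_h$ elsewhere. The phase factor is continuous across the long sides of $R_h$, and $\eta_h$ vanishes near the short sides. Where $\eta_h\ne0$, the gradient of the phase is $\Eb_h$.
\end{proof}

\section{A new operator with a prescribed ground-state energy}\label{sec:new}

In this section we fix $f\in\cF$, a compact interval $I\subset(0,\infty)$, a number $\epsilon>0$, and an open square $Q$ with sides parallel to the axes. The Neumann and Dirichlet energies of a quadratic form are the infima of its Rayleigh quotient over $H^1(Q)$ and $H^1_0(Q)$ respectively. The first is at most the second.

\subsection{Piecewise-constant potentials}

\begin{proposition}\label{prop:macro}
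There are $\Lambda>0$ and real functions $E$ and $V>0$ on $Q$, constant on each rectangle of a finite grid, with the following property. For all $\tau\in I$, the Neumann and Dirichlet energies of
\[
q_\tau(u)=\int_Q\Big(|\partial_1u|^2+|(\partial_2-i\tau E)u|^2+\tau^2V|u|^2\Big)dx
\]
lie between $\Lambda(f(\tau)-\epsilon)$ and $\Lambda(f(\tau)+\epsilon)$.
\end{proposition}

\begin{proof}
Adding a positive constant to $f$ preserves \eqref{eq:F}, so we may assume $f>0$. By dilation, it suffices to prove the statement with $\Lambda=1$ on some square.

\emph{Step 1. Lower bound.} Let $\ell>0$. For $\sigma\in I$, a \emph{cell of type} $\sigma$ is a translate of $\ell\,\mathcal C$ carrying the correspondingly translated potentials
\[
(0,E(x))=\frac1{\sigma\ell}\,\Eb_h\Big(\frac x\ell\Big),\qquad V=\frac{f(\sigma)}{\sigma^2}.
\]
By Lemma~\ref{lem:cell}, the Neumann energy of $q_\tau$ on such a cell is at least
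\begin{equation}\label{eq:celllow}
(\tau/\sigma)^2f(\sigma)+c_0\ell^{-2}\dist(\tau/\sigma,\Z)^2 .
\end{equation}
Consider the compact set of $(\sigma,\tau)\in I^2$ for which $(\tau/\sigma)^2f(\sigma)\le f(\tau)-\epsilon$. By \eqref{eq:F}, $\tau/\sigma$ is never an integer on this set. We can therefore fix $\ell$ so small that \eqref{eq:celllow} is at least $f(\tau)-\epsilon$ on all of $I^2$. By summation, this lower bound holds on any square tiled by cells, whatever their types and whatever $h$.

\emph{Step 2. Upper bound.} Fix a multiple $L$ of $4\ell$ with $2\pi^2/L^2<\epsilon/4$. A \emph{block of type} $\sigma$ is a square of side $L$ tiled by cells of type $\sigma$. Let $\chi$ be the ground state of the ordinary Dirichlet Laplacian on the block. Let $g$ be the function given on each cell by the rescaled $g_h$. Since $|g|\to1$ in $H^1$, we can fix $h$, independent of $\sigma$, such that $u=\chi g$ satisfies
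\[
\|(\nabla-i\sigma(0,E))u\|_2^2=\|\nabla(\chi|g|)\|_2^2\le\tfrac\epsilon4\|u\|_2^2 .
\]
It follows that
\[
\frac{q_\tau(u)}{\|u\|_2^2}\le\Big(\frac{\sqrt\epsilon}2+\frac{2\pi|\tau-\sigma|}{\sigma\ell h}\Big)^2+\frac{\tau^2}{\sigma^2}f(\sigma).
\]
There is $\delta>0$ such that the right-hand side is at most $f(\tau)+\epsilon$ whenever $\sigma,\tau\in I$ and $|\tau-\sigma|\le\delta$. Choose a finite $\delta$-net of $I$, and tile a large square by blocks so that every type in the net occurs. The functions $u$, extended by zero, give the upper bound for every $\tau\in I$.
\end{proof}

\subsection{Realization by a magnetic step}

The negative sign of $a$ enters through the next proposition.

\begin{proposition}\label{prop:step}
Let $a<0$, and let $\Lambda$ be as in Proposition~\ref{prop:macro}. For every sufficiently large $\beta$ there is a measurable $B_\beta:Q\to\{1,a\}$ with the following property. For all $\tau\in I$, the Neumann and Dirichlet energies of the magnetic Laplacian on $Q$ with field $\beta\tau B_\beta$ lie between $\Lambda(f(\tau)-2\epsilon)$ and $\Lambda(f(\tau)+2\epsilon)$.
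\end{proposition}

\begin{proof}
On each horizontal band of the grid we define a continuous, piecewise affine function $G_\beta$ of $x_1$ alone, with slopes $\beta>0$ and $a\beta<0$. Start from the value $0$ at the left end. On entering a rectangle of the grid, move monotonically to the level $E-\sqrt{3V}$, which takes a length $\mathcal O(1/\beta)$. Then zigzag between the levels $E\pm\sqrt{3V}$ until the rectangle ends.

The functions $\omega_\beta=G_\beta-E$ are uniformly bounded. On each complete piece of a zigzag, $\omega_\beta$ has mean $0$ and mean square $V$, and these pieces have length $\mathcal O(1/\beta)$. Hence
\begin{equation}\label{eq:weak}
\omega_\beta\rightharpoonup0,\qquad\omega_\beta^2\rightharpoonup V\qquad\text{weakly-$*$ in }L^\infty(Q).
\end{equation}
Put $B_\beta=\beta^{-1}\partial_1G_\beta$. Then $\tau(0,G_\beta)$ is a potential for the field $\beta\tau B_\beta$. Its quadratic form is
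\[
q_{\beta,\tau}(u)=q_\tau(u)+\tau^2\int_Q(\omega_\beta^2-V+2E\omega_\beta)|u|^2-2\tau\im\int_Q\overline u\,\omega_\beta\partial_2u .
\]

Let $\beta\to\infty$ along a sequence, let $\tau_\beta\to\tau$ in $I$, and let $u_\beta\rightharpoonup u$ in $H^1(Q)$. We claim that
\begin{equation}\label{eq:hom}
q_{\beta,\tau_\beta}(u_\beta)-q_\tau(u_\beta)\longrightarrow0 .
\end{equation}
Indeed, $u_\beta\to u$ in $L^2$, so the first integral above tends to zero by \eqref{eq:weak}, and $\omega_\beta u_\beta\rightharpoonup0$ in $L^2$. In each open rectangle of the grid, $\omega_\beta\partial_2u_\beta=\partial_2(\omega_\beta u_\beta)$. This sequence is bounded in $L^2$ and tends to zero in distributions, so it tends to zero weakly in $L^2$. The second integral therefore tends to zero too, and \eqref{eq:hom} follows.

Apply \eqref{eq:hom} first to a fixed Dirichlet ground state of $q_\tau$. The upper limit of the Dirichlet energies of $q_{\beta,\tau_\beta}$ is then at most $\Lambda(f(\tau)+\epsilon)$. Next let $u_\beta$ be normalized Neumann ground states of $q_{\beta,\tau_\beta}$. They are bounded in $H^1$, since the $G_\beta$ are uniformly bounded. By \eqref{eq:hom} and the weak lower semicontinuity of $q_\tau$, the lower limit of the Neumann energies is at least $\Lambda(f(\tau)-\epsilon)$. As $I$ is compact and the sequences were arbitrary, the proposition follows.
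\end{proof}

\section{The linear problem for a sign-changing step}\label{sec:lin}

\subsection{Preliminaries}

We first prove, for every bounded field, the elementary inequality
\begin{equation}\label{eq:power}
\lambda(n\bb)\le n^2\lambda(\bb),\qquad n=1,2,\dots
\end{equation}
Let $u\in H^1(\Om)$ and $j=\im(\overline u(\nabla-i\bb\Fb)u)$. The map $z\mapsto z^n|z|^{1-n}$ is Lipschitz, so $u_n=u^n|u|^{1-n}$ lies in $H^1(\Om)$, and $|u_n|=|u|$. Where $u\ne0$,
\[
|(\nabla-in\bb\Fb)u_n|^2=|\nabla|u||^2+n^2\frac{|j|^2}{|u|^2}\le n^2|(\nabla-i\bb\Fb)u|^2 ,
\]
and the left-hand side vanishes almost everywhere on $\{u=0\}$. This proves \eqref{eq:power}. Hence every limit profile lies in $\cF$.

For the rest of this section, fix $a\in[-1,0)$. Suppose that two steps differ on a set of area $A$. The Biot--Savart potential of their difference is bounded by $2\sqrt A$. Their ground-state energies therefore satisfy
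\begin{equation}\label{eq:cont}
\big|\lambda(\bb)^{1/2}-\tilde\lambda(\bb)^{1/2}\big|\le2\bb\sqrt A .
\end{equation}
For $f\in\cF$ and an integer $m\ge1$, let $\cU(f,m)$ be the family of sets $\Om_1$ for which there exist $\beta,\Lambda>m$ with
\[
\max_{1/m\le\tau\le m}\big|\Lambda^{-1}\lambda(\beta\tau)-f(\tau)\big|<\frac1m .
\]
This family is open by \eqref{eq:cont}. Let $f$ range over a countable subset of $\cF$ which is dense for locally uniform convergence, and enumerate the resulting families as $\cU_1,\cU_2,\dots$ Then
\begin{equation}\label{eq:Gdelta}
\text{the step of }\Om_1\text{ is universal}\iff\Om_1\in\bigcap_k\cU_k .
\end{equation}

We use one result from \cite{As}. For the step of a regular barrier which meets $\partial\Om$ at angles $\alpha_1,\alpha_2$,
\begin{equation}\label{eq:Assaad}
\liminf_{\bb\to+\infty}\lambda(\bb)/\bb\ge\min_{i=1,2}\mu(\alpha_i,a)>0 ,
\end{equation}
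where $\mu(\alpha,a)$ is the ground-state energy of the corresponding step in a half-plane. The first inequality is \cite[Proposition~4.5]{As}, and it needs no spectral assumption. If $\mu(\alpha,a)$ were zero, it would be an eigenvalue by \cite[Theorem~3.1]{As}, and the diamagnetic inequality excludes this.

\begin{lemma}\label{lem:arc}
Let $\gamma_0$ be a regular barrier in a smooth Jordan domain $D$, and let $P\subset D$ be measurable. There are regular barriers which contain a line segment, agree with $\gamma_0$ near its endpoints, and have their chosen side arbitrarily close to $P$ in measure. The chosen side adjoins the same arc of $\partial D$ as for $\gamma_0$.
\end{lemma}

\begin{proof}
Approximate $P$ in measure by a finite union of disjoint closed discs in $D$. Take a barrier which follows $\gamma_0$ for a short distance at both ends and otherwise runs close to the relevant arc of $\partial D$. Its chosen side is a thin strip, disjoint from the discs. Attach the discs to this side one at a time by thin corridors. This is possible because a domain stays connected when finitely many disjoint closed discs inside it are removed. Finally, round the corners and straighten a short piece of the arc.
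\end{proof}

\subsection{A local modification of the barrier}

\begin{proposition}\label{prop:insert}
Let $f\in\cF$, $m\ge1$ and $c_1>0$. There is a regular barrier $\gamma$ in the unit disc, equal to the horizontal diameter near its endpoints, with the following property.

Let $\Gamma$ be any regular barrier in $\Om$ whose energy satisfies $\liminf\lambda_\Gamma(\bb)/\bb>c_1$, and let $x$ be an interior point of a segment in $\Gamma$. For small $q>0$, identify the disc $D(x,q)$ with the unit disc by the direct similarity which takes $\Om_1\cap D(x,q)$ to the upper half-disc. Replace $\Gamma\cap D(x,q)$ by $\gamma$. Then, for all sufficiently small $q$, the chosen side of the new barrier belongs to $\cU(f,m)$.
\end{proposition}

\begin{proof}
Let $Q$ be a square such that the closure of the concentric square $Q'$ of triple side lies in the upper half-disc. Apply Proposition~\ref{prop:step} with $I=[1/m,m]$ and $\epsilon=1/(4m)$. Let $Q_q\subset D(x,q)$ correspond to $Q$. Consider first the step which equals the copy of $B_\beta$ in $Q_q$, and the step of $\Gamma$ elsewhere. Denote its energy by $\tilde\lambda$, and let $\bb=\beta\tau/q^2$ with $\tau\in I$.

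Let $\nu(b)$ be the Neumann energy of $Q'\setminus\overline Q$ in the uniform field $b$. Cutting this set into squares of side comparable to $b^{-1/2}$ shows that $\nu(b)\ge cb$ for large $b$. Take a smooth partition $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ near $\overline Q$ and $\chi_1$ supported in $Q'$. By the IMS formula, the Neumann energy of $\Om\setminus\overline{Q_q}$ at strength $\bb$ is at least
\[
\min\big(q^{-2}\nu(\beta\tau),\lambda_\Gamma(\bb)\big)-Cq^{-2}\ge q^{-2}\big(\min(c,c_1)\beta/m-C\big),
\]
provided $\beta$ is large and $q$ is small. The constants $c,C$ depend only on $Q$. Fix $\beta$ so large that Proposition~\ref{prop:step} applies and the last bracket exceeds $\Lambda\max_If$. This choice does not depend on $\Gamma$, $x$ or $q$. Dirichlet--Neumann bracketing along $\partial Q_q$ now gives, for small $q$,
\[
\big|\Lambda^{-1}q^2\tilde\lambda(\beta\tau/q^2)-f(\tau)\big|\le\frac1{2m},\qquad\tau\in I .
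\]

By Lemma~\ref{lem:arc}, choose $\gamma$ so that its step differs from the pattern just used in the unit disc on a set of small area $A$. By \eqref{eq:cont}, passing to $\gamma$ changes $q\tilde\lambda(\beta\tau/q^2)^{1/2}$ by at most $2\beta m\sqrt A$. If $A$ is small enough, independently of $\Gamma$, $x$ and $q$, the error in the last display stays below $1/m$. Finally, $\beta/q^2$ and $\Lambda/q^2$ exceed $m$ for small $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
The first assertion follows from \eqref{eq:power}. Each open family $\cU_k$ is dense, by Lemma~\ref{lem:arc}, \eqref{eq:Assaad} and Proposition~\ref{prop:insert}. The space of measurable sets modulo null sets is complete, so (2) follows from \eqref{eq:Gdelta} and Baire's theorem.

For (1), let $c_1$ be half the constant in \eqref{eq:Assaad} for $\Gamma_0$. It works for every regular barrier with the same ends. Let $\gamma_k$ be the arc which Proposition~\ref{prop:insert} provides for $\cU_k$ and $c_1$. Choose distinct points $x_k\ne\mathsf p$ inside the segment and inside the given neighbourhood, with $x_k\to\mathsf p$.

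We obtain $\Gamma_k$ from $\Gamma_{k-1}$ by inserting $\gamma_k$ in a disc $D(x_k,q_k)$. The radius $q_k$ is taken so small that the chosen side of $\Gamma_k$ lies in $\cU_k$. A closed ball of some radius $\delta_k>0$ around that side then lies in $\cU_k$ as well. We also require the closed discs to be disjoint, to avoid $\mathsf p$ and the other points $x_i$, and to lie in the given neighbourhood. Lastly we require
\[
q_k\le|x_k-\mathsf p|^2,\qquad q_k\,{\rm length}(\gamma_k)\le2^{-k},\qquad\pi q_k^2\le2^{-k}\delta_i\quad(1\le i<k).
\]
Performing all the insertions gives a barrier $\Gamma$ which is smooth away from $\mathsf p$. The first condition gives it a tangent at $\mathsf p$, and the second gives it finite length. By the third, its chosen side is within $\delta_i$ of that of $\Gamma_i$ for every $i$. Its step is universal by \eqref{eq:Gdelta}.
\end{proof}

\section{Monotonicity of $\lambda(\bb)$ for positive fields}\label{sec:mono}

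Replacing $(B_0,\bb)$ by $(B_0/a,a\bb)$, we assume in this section that
\[
1\le B_0\le M,\qquad M=1/a .
\]
The function $\lambda$ is locally Lipschitz. Limits of $\lambda'(\bb)$ are taken along its points of differentiability.

We work in the dilated domain $\Om_\bb=\sqrt\bb\,\Om$, with
\[
B(x)=B_0(x/\sqrt\bb),\qquad\Fb_\bb(x)=\sqrt\bb\,\Fb(x/\sqrt\bb),\qquad D=\nabla-i\Fb_\bb .
\]
The lowest Neumann eigenvalue of $-D^2$ in $\Om_\bb$ is $\mu_\bb=\lambda(\bb)/\bb$.

\begin{lemma}\label{lem:up}
For each $\varepsilon>0$ there is $M_\varepsilon>1$, independent of $\Om$, such that $M\le M_\varepsilon$ implies
\begin{equation}\label{eq:eps}
\limsup_{\bb\to+\infty}\mu_\bb\le\Theta_0+\varepsilon .
\end{equation}
If $B_0=1$ near a point of $\partial\Om$, then \eqref{eq:eps} holds with $\varepsilon=0$, for any $M$.
\end{lemma}

\begin{proof}
Put the origin at a boundary point, so that $\Om_\bb$ converges locally to the upper half-plane. Take $u_0\in C_c^\infty(D(0,R))$ whose Rayleigh quotient in the half-plane, for the potential $(0,x_1)$, is at most $\Theta_0+\varepsilon/2$. The radius $R$ depends only on $\varepsilon$. Extend $B$ by $1$ outside $\Om_\bb$, and use the gauge $(0,\int_0^{x_1}B(r,x_2)\,dr)$. On $D(0,R)$ it differs from $(0,x_1)$ by at most $(M-1)R$. Thus
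\[
\limsup\sqrt{\mu_\bb}\le\sqrt{\Theta_0+\varepsilon/2}+(M-1)R .
\]
If $B_0=1$ near the origin, the last term is absent and $\varepsilon$ is arbitrary.
\end{proof}

\begin{proposition}\label{prop:slope}
Assume \eqref{eq:eps} with $0\le\varepsilon\le\frac1{10}$. Then $\liminf\mu_\bb\ge\Theta_0$, and
\begin{equation}\label{eq:slope}
\limsup_{\bb\to+\infty}|\lambda'(\bb)-\Theta_0|\le\frac{2\pi S_0}{|\partial\Om|^2}\int_\Om B_0\,dx+CM\sqrt\varepsilon
\end{equation}
with an absolute constant $C$. If $\varepsilon=0$, and $B_0\ge1+\delta$ near a point of $\partial\Om$ for some $\delta>0$, then $\lambda'(\bb)\to\Theta_0$.
\end{proposition}

\begin{proof}
Let $u\in H^2(\Om_\bb)$ be a normalized ground state, and put $\rho=|u|^2$ and $j=\im(\overline uDu)$. The current $j$ is divergence-free and tangent to the boundary. Since $\Om$ is simply connected,
\[
j=(-\partial_2\phi,\partial_1\phi)\qquad\text{for some }\phi\in H^1_0(\Om_\bb).
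\]
At a point of differentiability of $\lambda$, the Feynman--Hellmann formula gives
\begin{equation}\label{eq:FH}
\lambda'(\bb)=-2\int\Fb_\bb\cdot j=2\int B\phi .
\end{equation}
For a complex Lipschitz function $g$, testing the eigenvalue equation with $|g|^2u$ gives
\begin{equation}\label{eq:gs}
0\le\|D(gu)\|_2^2-\mu_\bb\|gu\|_2^2=\int\Big(|\nabla g|^2\rho+2\im(\overline g\nabla g)\cdot j\Big).
\end{equation}
Below, $\rr$ denotes any quantity with $|\rr|\le C\sqrt\varepsilon+o(1)$ as $\bb\to+\infty$, where $C$ is absolute.

\emph{Step 1. Normal decay.} Let $t=\dist(\cdot,\partial\Om_\bb)$. For large $\bb$ we have $\mu_\bb\le\frac34$. The function $g=\min(t,1)e^{t/4}$ vanishes on the boundary, so $\|D(gu)\|_2^2\ge\int Bg^2\rho\ge\int g^2\rho$. Comparison with \eqref{eq:gs} yields $\frac3{16}\int_{t>1}g^2\rho\le C$. Using \eqref{eq:gs} again with $g=e^{t/4}$, we obtain the usual Agmon estimate
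\begin{equation}\label{eq:agmon}
\int e^{t/2}\big(\rho+|Du|^2\big)\le C ,
\end{equation}
with an absolute constant.

Let $T=t_0\sqrt\bb$, where $t_0>0$ is small and fixed. In the collar $\{t<2T\}$ we use the coordinates $(s,t)$, where $s$ is arc length on $\partial\Om_\bb$. Let $\mathbf n=\nabla t$, and let $\mathbf e$ be the unit tangent in the direction of increasing $s$, with $(\mathbf e,\mathbf n)$ positively oriented. Then
\[
dx=J\,ds\,dt,\qquad\nabla s=J^{-1}\mathbf e,\qquad J=1+\mathcal O(t\bb^{-1/2})\in[\tfrac12,2],\qquad\Delta t=\mathcal O(\bb^{-1/2}).
\]
Write $j_{\mathbf e}=j\cdot\mathbf e=-\partial_t\phi$. Let $\zeta(t)\in[0,1]$ be a cut-off with bounded derivative, equal to $1$ for $t\le T$ and to $0$ for $t\ge2T$. By \eqref{eq:agmon}, integrals of $\rho+|Du|^2$ with polynomial weights over $\{t>T\}$ are $\mathcal O(\bb^{-\infty})$. In such integrals over the collar, replacing $J$ by $1$ costs $o(1)$.

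\emph{Step 2. A sum of squares.} Regard the functions $v,w,y$ of Section~\ref{sec:dG} as functions of $t$ on $\Om_\bb$. In the collar, set
\[
R_1=\mathbf e\cdot Du-ivu,\qquad R_2=\mathbf n\cdot Du-wu,
\]
so that
\begin{equation}\label{eq:R}
j_{\mathbf e}=v\rho+\im(\overline uR_1),\qquad\partial_t\rho=2w\rho+2\re(\overline uR_2).
\end{equation}
Since $2\im(\overline{D_1u}\,D_2u)=\curl j+B\rho$, expanding gives
\begin{align*}
|R_1|^2+|R_2|^2&=|Du|^2-2vj_{\mathbf e}-w\partial_t\rho+(v^2+w^2)\rho,\\
2\im(\overline{R_1}R_2)&=\curl j+B\rho+2wj_{\mathbf e}+v\partial_t\rho-2vw\rho .
\end{align*}
Let $X=w+vy$. By \eqref{eq:y}, we have $X'=-2v^2-2vwy$ and $\curl(yj)=y\curl j+2(v+wy)j_{\mathbf e}$. Using also $w^2-v^2=y-\Theta_0$, we find
\begin{multline*}
|R_1|^2+|R_2|^2-2y\im(\overline{R_1}R_2)+y(B-1)\rho\\
=|Du|^2-\Theta_0\rho-\curl(yj)-\Div(X\rho\,\mathbf n)+X\rho\,\Delta t .
\end{multline*}
Multiply by $\zeta$ and integrate. There are no boundary terms, because $y(0)=X(0)=0$, so the right-hand side gives $\mu_\bb-\Theta_0+o(1)$. The first three terms on the left add up to at least $(1-y)(|R_1|^2+|R_2|^2)$. By Lemma~\ref{lem:dG} we get $\liminf\mu_\bb\ge\Theta_0$ and
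\begin{equation}\label{eq:sos}
\int_{t<T}\Big(\frac{|R_1|^2+|R_2|^2}{(1+t)^2}+y(B-1)\rho\Big)\le C\varepsilon+o(1).
\end{equation}
Together with \eqref{eq:agmon} and the Cauchy--Schwarz inequality, this yields
\begin{equation}\label{eq:small}
\int_{t<T}(1+t)^2|u|\big(|R_1|+|R_2|\big)=\rr .
\end{equation}

\emph{Step 3. The normal profile.} For an arc $\Sigma\subset\partial\Om$, possibly all of $\partial\Om$, let $N_\Sigma$ be the part of $\{t<T\}$ lying over $\sqrt\bb\,\Sigma$. Let $h$ be one of $y$, $y^2$, $vw$, and put
\[
W(t)=\varphi_0(t)^{-2}\int_t^\infty\big(h-\langle h\rangle\big)\varphi_0^2 .
\]
Then $W(0)=0$. Also $|W|\le C(1+t)^2$, because $w$ is negative and decreasing. By \eqref{eq:R},
\[
\partial_t(W\rho)=-\big(h-\langle h\rangle\big)\rho+2W\re(\overline uR_2).
\]
Integrate against $\zeta\,ds\,dt$ over the normals issuing from $\sqrt\bb\,\Sigma$. By \eqref{eq:small},
\begin{equation}\label{eq:profile}
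\int_{N_\Sigma}h\rho=\langle h\rangle\int_{N_\Sigma}\rho+\rr .
\end{equation}

\emph{Step 4. The stream function.} The set $U=\{t>T\}$ is a dilate of a fixed smooth connected domain. Let $\phi_*$ be the mean of $\phi$ over $U$. By \eqref{eq:agmon}, the functions $\nabla\phi$, $\rho$ and $\nabla\rho$ are exponentially small in $L^1(U)$. The constants in the Poincar\'e and trace inequalities on $U$ grow at most polynomially in $\bb$. Hence
\begin{equation}\label{eq:inside}
\int_U\big(|\phi-\phi_*|+\rho\big)+\int_{\partial U}\big(|\phi-\phi_*|+\rho\big)=\mathcal O(\bb^{-\infty}).
\end{equation}
Let $\Psi=2\phi-2\phi_*-y\rho$. In the collar, \eqref{eq:y} and \eqref{eq:R} give
\[
\partial_t\Psi=-2\im(\overline uR_1)-2y\re(\overline uR_2).
\]
On each normal, $\int_0^T|\Psi|\,dt\le T|\Psi(s,T)|+\int_0^Tt|\partial_t\Psi|\,dt$. So \eqref{eq:small} and \eqref{eq:inside} imply $\int_{\Om_\bb}|\Psi|=\rr$. Moreover $\int By\rho=\Theta_0+\rr$, by \eqref{eq:sos}, \eqref{eq:profile} and $\langle y\rangle=\Theta_0$. Thus \eqref{eq:FH} becomes
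\begin{equation}\label{eq:deriv}
\lambda'(\bb)=\Theta_0+2\bb\phi_*\int_\Om B_0\,dx+M\rr .
\end{equation}

\emph{Step 5. The circulating current.} Let $p=\pm2\pi/(\sqrt\bb\,|\partial\Om|)$. The function $g=\zeta(1+pw)e^{ips}$ is single-valued. Inserting it in \eqref{eq:gs} gives
\[
0\le p^2\int_{t<T}\big((1+y^2)\rho+4wj_{\mathbf e}\big)+2p\iint_{t<T}j_{\mathbf e}\,ds\,dt+o(p^2).
\]
We have $\int_0^Tj_{\mathbf e}\,dt=-\phi(s,T)$, so by \eqref{eq:inside} the second term is $\mp4\pi\phi_*+\mathcal O(\bb^{-\infty})$. By \eqref{eq:R}, \eqref{eq:small}, \eqref{eq:profile} and Lemma~\ref{lem:dG}, the first integral equals
\[
\langle1+y^2+4vw\rangle+\rr=S_0+\rr .
\]
Using both signs of $p$, we obtain
\[
2\bb|\phi_*|\le\frac{2\pi}{|\partial\Om|^2}(S_0+\rr).
\]
The isoperimetric inequality gives
\begin{equation}\label{eq:iso}
\frac{2\pi}{|\partial\Om|^2}\int_\Om B_0\,dx\le\frac M2 ,
\end{equation}
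so \eqref{eq:slope} follows from \eqref{eq:deriv}.

\emph{Step 6. A weak link.} Under the hypotheses of the last assertion, choose an arc $\Sigma$ and the number $t_0$ so small that $B\ge1+\delta$ on $N_\Sigma$. Then $\int_{N_\Sigma}y\rho=o(1)$ by \eqref{eq:sos}, and hence $\int_{N_\Sigma}\rho=o(1)$ by \eqref{eq:profile}. Let $\vartheta(s)$ increase at a constant rate from $0$ to $2\pi$ along $\sqrt\bb\,\Sigma$, with $e^{i\vartheta}=1$ elsewhere. Inserting $g=\zeta e^{\pm i\vartheta}$ in \eqref{eq:gs} gives, as in Step~5,
\[
4\pi|\phi_*|\le\frac C{\bb|\Sigma|^2}\int_{N_\Sigma}\rho+\mathcal O(\bb^{-\infty})=o(\bb^{-1}).
\]
By \eqref{eq:deriv}, $\lambda'(\bb)\to\Theta_0$.
\end{proof}

\section{Comparison of global and local fields}\label{sec:GL}

\subsection{A priori estimates}

Let $B_0$ be any bounded field, and let $(\psi,\Ab)$ be a critical point of \eqref{eq:GL}. Put
\[
D_\Ab=\nabla-i\kappa H\Ab,\qquad\ab=\kappa H(\Ab-\Fb).
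\]
The first GL equation gives $|\psi|\le1$ (see \cite[Proposition~10.3.1]{FH3}) and
\begin{equation}\label{eq:id}
\|D_\Ab\psi\|_2^2+\kappa^2\|\psi\|_4^4=\kappa^2\|\psi\|_2^2 .
\end{equation}
The second gives $\curl\ab\in H^1_0(\Om)$ and $|\nabla\curl\ab|\le|\psi|\,|D_\Ab\psi|$. Hence $\|\nabla\curl\ab\|_1\le\kappa\|\psi\|_2^2$ and $\|\nabla\curl\ab\|_2\le C\kappa$. For $\ab\in H^1_{\rm div}(\Om)$ we have the curl--div estimates $\|\ab\|_{H^{k+1}}\le C\|\curl\ab\|_{H^k}$, $k=0,1$ (see \cite[Appendix~D]{FH3}). With the Sobolev inequalities, we obtain
\begin{equation}\label{eq:apriori}
\|\curl\ab\|_2+\|\ab\|_4\le C\kappa\|\psi\|_2^2,\qquad\|\ab\|_{C^{0,1/2}(\overline\Om)}\le C\kappa .
\end{equation}
The constants depend only on $\Om$.

\begin{lemma}\label{lem:GL}
If $\kappa\ge1$ and $H\in\cN^{\rm sc}(\kappa)$, then $\lambda(\kappa H)^{1/2}\le\kappa+C\kappa^{2/3}$, where $C$ depends only on $\Om$.
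\end{lemma}

\begin{proof}
Let $(\psi,\Ab)$ be a critical point with $\psi\ne0$. Take a partition $\sum\chi_i^2=1$ on $\overline\Om$, with $\chi_i$ supported in $D(x_i,\kappa^{-2/3})$, $x_i\in\overline\Om$, and $\sum|\nabla\chi_i|^2\le C\kappa^{4/3}$. By \eqref{eq:apriori}, $|\ab-\ab(x_i)|\le C\kappa^{2/3}$ on the support of $\chi_i$. The trial function $e^{-i\ab(x_i)\cdot x}\chi_i\psi$ therefore gives
\[
\lambda(\kappa H)^{1/2}\|\chi_i\psi\|_2\le\|D_\Ab(\chi_i\psi)\|_2+C\kappa^{2/3}\|\chi_i\psi\|_2 .
\]
Take the $\ell^2$ norm in $i$, and use the IMS formula and \eqref{eq:id}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
The function $f=1+\min(1,\dist(\cdot,Z))$ takes values in $[1,2]$, so it belongs to $\cF$. By universality there are $\beta_k,\Lambda_k\to+\infty$ with
\[
\big|\Lambda_k^{-1}\lambda(\beta_k\tau)-f(\tau)\big|<1/k\qquad\text{for }1/k\le\tau\le k .
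\]
Put $\kappa_k^2=(1+1/k)\Lambda_k$ and $H_k=\beta_k/\kappa_k$. On $K$ we have $f=1$, so $H_kK\subset\cN^{\rm loc}(\kappa_k)\subset\cN(\kappa_k)$ for large $k$. On $K'$, the ratio $\lambda(\kappa_kH_k\tau)/\kappa_k^2$ converges uniformly to $f$, and $\min_{K'}f>1$. By Lemma~\ref{lem:GL}, $H_kK'$ is disjoint from $\cN^{\rm sc}(\kappa_k)$ for large $k$. The last two assertions follow by taking $Z=\{1,2,3,\dots\}$ and $Z=[2,\infty)$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
\emph{Step 1. The local field.} Apply Section~\ref{sec:mono} to $B_0/a$. In cases (i) and (ii), Lemma~\ref{lem:up} allows $\varepsilon=0$. Proposition~\ref{prop:slope} then gives, in the original normalization, $\lambda(\bb)/\bb\to a\Theta_0$ and $\liminf\lambda'(\bb)>0$.

For (iii), note that $S_0<1$ by Lemma~\ref{lem:dG}. By \eqref{eq:iso}, the right-hand side of \eqref{eq:slope} is at most $M(\frac12+C\sqrt\varepsilon)$. Since $\Theta_0>\frac12$, we can fix $\varepsilon\in(0,\frac1{10}]$, and then $M_0\in(1,M_\varepsilon]$, such that $M_0(\frac12+C\sqrt\varepsilon)<\Theta_0$. With $a_0=1/M_0$ we again have $\liminf\lambda'(\bb)>0$.

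In all three cases there is $\bb_0$ such that, on $[\bb_0,\infty)$, the function $\lambda$ is strictly increasing, is unbounded, and satisfies $\lambda(\bb)\le\frac34a\bb$. For $\kappa^2>\max_{[0,\bb_0]}\lambda$, the equation $\lambda(\kappa H)=\kappa^2$ thus has a unique solution $H_{C_3}(\kappa)$, and $\cN^{\rm loc}(\kappa)=(0,H_{C_3}(\kappa))$. In cases (i) and (ii), the asymptotics of $H_{C_3}$ follow from those of $\lambda$.

\emph{Step 2. The global fields.} By \eqref{eq:incl}, it remains to exclude a critical point with $\psi\ne0$ when $H\ge H_{C_3}(\kappa)$ and $\kappa$ is large. We follow the scheme of \cite{FH1,BF,As}. For such $H$,
\[
\kappa^2\le\lambda(\kappa H)\le\tfrac34a\kappa H .
\]
By the first inequality and \eqref{eq:apriori},
\[
\kappa\|\psi\|_2\le\|D_\Ab\psi\|_2+\|\ab\|_4\|\psi\|_4\le\|D_\Ab\psi\|_2+C\kappa\|\psi\|_2^2\|\psi\|_4 .
\]
By \eqref{eq:id}, $\kappa\|\psi\|_2-\|D_\Ab\psi\|_2\ge\kappa\|\psi\|_4^4/(2\|\psi\|_2)$. Therefore
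\begin{equation}\label{eq:L4}
\|\psi\|_4\le C\|\psi\|_2 .
\end{equation}

On the other hand, let $g=\min(1,\kappa\dist(\cdot,\partial\Om))$. The strip $\{g<1\}$ has area $\mathcal O(1/\kappa)$. We have $\kappa H\curl\Ab\ge\frac43\kappa^2-|\curl\ab|$ and $g\psi\in H^1_0(\Om)$. Testing the first GL equation with $g^2\psi$, we get
\[
\int_\Om\Big(\frac43\kappa^2-|\curl\ab|\Big)g^2|\psi|^2\le\|D_\Ab(g\psi)\|_2^2\le\kappa^2\|g\psi\|_2^2+\kappa^2\int_{\{g<1\}}|\psi|^2 .
\]
Since $\|\curl\ab\|_2\le C\kappa$, it follows that
\[
\|\psi\|_2^2\le4\int_{\{g<1\}}|\psi|^2+C\kappa^{-1}\|\psi\|_4^2\le C\kappa^{-1/2}\|\psi\|_4^2 .
\]
The constants do not depend on $H$, so this contradicts \eqref{eq:L4} for large $\kappa$.
\end{proof}

\end{document}
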